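# A short proof of the Guo–He–Sarkar results on controlling the false discovery proportion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, He and Sarkar [*Ann. Statist.* **42** (2014) 1070–1101] proved that the Lehmann–Romano critical values control the tail probability of the false discovery proportion under positive dependence, in stepup as well as stepdown form. We give a short proof that relies on no outside result, not even Simes' inequality. Its probabilistic part is the monotonicity of one finite sequence. The same argument covers their larger class of procedures, and weakens the assumption needed in the stepdown case. A counting argument recovers their four theorems under arbitrary dependence, one of them with a smaller bound. Their remaining theorem, which uses pairwise distributions under positive dependence, fails as printed. We give a counterexample and prove a corrected version.

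## 1. Introduction

When many hypotheses are tested, a guarantee against even one false rejection is often more than an investigator needs. A common alternative is to bound the $\gamma$-FDP, the probability that the false discovery proportion (FDP) exceeds $\gamma$. Lehmann and Romano (2005) gave a stepdown procedure that does so under positive dependence. Romano and Shaikh (2006a, 2006b) obtained stepdown and stepup procedures for arbitrary dependence.

Guo, He and Sarkar (2014), henceforth GHS, showed that the Lehmann–Romano critical values remain valid in the more powerful stepup form. We regard this result, their Theorem 3.1, as their main theorem. Their Theorems 3.2 and 3.3 extend it to a class of procedures and to a more general error rate, the $\gamma$-kFDP. Since GHS describe several other theorems as main results too, we treat all eight.

GHS deduce Theorem 3.1 from Simes' inequality [Simes (1986), Sarkar (1998)], as do Delattre and Roquain (2015, Section 3.1). That inequality is itself a special case of the theorem, so a complete proof has to establish it. The shortest complete proof we know combines the GHS reduction with the argument of Finner, Dickhaus and Roters (2009), as presented by Wang (2022). Related arguments appear in Benjamini and Yekutieli (2001), Blanchard and Roquain (2008) and Sarkar (2008).

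We keep the elementary deterministic observations of GHS, reproving them, and replace the probabilistic work. Under positive dependence, a single line, (4) below, takes the place of Simes' inequality and of three separate telescoping arguments in GHS. Under arbitrary dependence, we need only the fact that $v$ numbers, each at least $1/v$, sum to at least $1$.

Section 2 fixes the notation. Section 3.1 deals with positive dependence and Section 3.2 with arbitrary dependence. Section 4 summarizes the comparison with GHS, and the Appendix proves the one supporting lemma.

## 2. Preliminaries

Let $P_{(1)}\le\dots\le P_{(n)}$ be the ordered $p$-values of $n$ null hypotheses. Write $\widehat P_1,\dots,\widehat P_{n_0}$ for the $p$-values of the true nulls, and put $n_1=n-n_0$ and
$$N(t)=\#\{j:\widehat P_j\le t\}.$$

Given critical values $0\le\alpha_1\le\dots\le\alpha_n$, a stepwise procedure rejects the hypotheses with the $R$ smallest $p$-values. For the stepup procedure, $R=\max\{r:P_{(r)}\le\alpha_r\}$. For the stepdown procedure, $R=\max\{r:P_{(s)}\le\alpha_s\text{ for all }s\le r\}$. Here $\max\emptyset=0$. In both cases every rejected $p$-value is at most $\alpha_R$.

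Let $V$ be the number of rejected true nulls and let $S=R-V\le n_1$. Fix $\gamma\in[0,1)$, $\alpha\in(0,1)$ and an integer $k\ge1$. The $\gamma$-kFDP is the probability of
$$\mathcal E=\{V>\gamma R,\ V\ge k\},$$
and the $\gamma$-FDP is the case $k=1$. We assume $n_0\ge k$, since otherwise $\mathcal E$ is empty.

We write $I(A)$ for the indicator of $A$, $E[X;A]=E[X\,I(A)]$, $a\vee b=\max(a,b)$ and $1/\infty=0$. The following assumption is always in force.

**Assumption 1.** Each $\widehat P_j$ is uniform on $(0,1)$.

## 3. Main results

### 3.1. Procedures under positive dependence

**Assumption 2.** For every $j$ and every bounded, coordinatewise nondecreasing $\phi$, the map $u\mapsto E\{\phi(\widehat P_1,\dots,\widehat P_{n_0})\mid\widehat P_j\le u\}$ is nondecreasing on $(0,1)$.

This is Assumption 2(b) of GHS. Their Assumption 2(a) is stronger, as it allows $\phi$ to depend on all $n$ $p$-values.

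#### 3.1.1. Based on marginal $p$-values

**Theorem 3.1** (GHS, Theorem 3.1). *Let Assumptions 1 and 2 hold, and let*
$$\alpha_i=\frac{(\lfloor\gamma i\rfloor+1)\alpha}{n+\lfloor\gamma i\rfloor+1-i},\qquad i=1,\dots,n.\tag{1}$$
*Then both the stepup and the stepdown procedure have $\gamma$-FDP at most $\alpha$.*

*Proof.* For $1\le v\le n_0$, put
$$\beta_v=\frac{v\alpha}{n_0},\qquad X_v=\frac{N(\beta_v)}{v},\qquad A_v=\Big\{\max_{v\le w\le n_0}X_w\ge1\Big\}.$$
On $\mathcal E$ we have $\lfloor\gamma R\rfloor+1\le V$. Since $x/(x+n-R)$ is nondecreasing in $x>0$,
$$\alpha_R\le\frac{V\alpha}{V+n-R}=\frac{V\alpha}{n-S}\le\beta_V.\tag{2}$$
Hence $X_V\ge1$ on $\mathcal E$, and so $\mathcal E\subseteq A_k$.

Call an event $D$ decreasing if its indicator is a coordinatewise nonincreasing function of the null $p$-values. For such a $D$, Assumptions 1 and 2 show that
$$E[X_v;D]=\frac{\alpha}{n_0}\sum_{j=1}^{n_0}\Pr(D\mid\widehat P_j\le\beta_v)\quad\text{is nonincreasing in }v.\tag{3}$$
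For $v<n_0$, we have $A_v=A_{v+1}\cup\{X_v\ge1\}$, and $A_{v+1}$ is decreasing. These two facts give, in turn,
$$E[X_v-1;A_v]\ \ge\ E[X_v-1;A_{v+1}]\ \ge\ E[X_{v+1}-1;A_{v+1}].\tag{4}$$
Thus the sequence $E[X_v-1;A_v]$ is nonincreasing. Its last term, $E[X_{n_0}-1;X_{n_0}\ge1]$, is nonnegative, so every term is. Therefore
$$\Pr(A_k)\le E[X_k;A_k]\le E X_k=\alpha.\tag{5}$$
The theorem is the case $k=1$. ∎

**Remark 3.1.** Take $n_0=n$ and $\gamma=1-1/n$. Then $\alpha_i=i\alpha/n$, and the stepup assertion reads $\Pr(P_{(i)}\le i\alpha/n\text{ for some }i)\le\alpha$. This is Simes' inequality, so citing that inequality would leave out the whole probabilistic content of the theorem.

**Remark 3.2.** Step (2) is due to GHS, and the simplification lies in (4). The argument of Finner, Dickhaus and Roters runs the Benjamini–Hochberg procedure on the null $p$-values and identifies $\Pr(A_1)$ with its false discovery rate. It expands that rate as a double sum over hypotheses and rejection counts, and then telescopes an array of conditional probabilities. Sarkar (2008) uses leave-one-out rejection counts and summation by parts. Line (4) applies the dependence assumption to the same events as the first of these arguments, but it needs no auxiliary procedure, rejection count or expansion.

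The idea behind (4) comes from the Doob–Ville maximal inequality. Under independence $N(t)/t$ is a reverse martingale, a fact used by Storey, Taylor and Siegmund (2004). That such maximal inequalities need only comparisons on monotone events is the principle behind the demimartingales of Newman and Wright (1982); see also Ming et al. (2026, Section 2).

We turn to arbitrary critical values. Put $b_i=i\vee k$, and define thresholds $0=t_0\le t_1\le\dots\le t_d$, which depend on $n_0$, as follows.

* For the stepup procedure,
$$d=n_0,\qquad \tilde m(i)=\max\{r\le i+n_1:\gamma r<i\},\qquad t_i=\alpha_{\tilde m(i)}.$$
* For the stepdown procedure, with $h(s)=\lfloor\gamma s/(1-\gamma)\rfloor+1$,
$$d=\min\{n_0,h(n_1)\},\qquad m(i)=\max\{0\le s\le n_1:h(s)\le i\},\qquad t_i=\alpha_{b_i+m(i)}.$$

The maxima are over integers, and $k\le b_i\le n_0$ for all $i\le d$.

These are the indices used by GHS, except that they define $m(i)$ by $h(s)=i$. The two definitions agree whenever theirs applies, which is always the case for $\gamma\le1/2$. For larger $\gamma$ the function $h$ may skip values, and the proofs below work with any nondecreasing way of filling the gaps.

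The next lemma isolates the deterministic part of Lemmas 3.1 and 3.2 of GHS. Its proof is in the Appendix.

**Lemma 3.1.** *For either procedure, on $\mathcal E$ there is an $i\in\{1,\dots,d\}$ with $N(t_i)\ge b_i$.*

Suppose that $n_0t_i/b_i\le\alpha$ for every $i$, that is, $t_i\le\beta_{b_i}$. By the lemma, on $\mathcal E$ some $X_{b_i}$ is at least $1$, so $\mathcal E\subseteq A_k$. Inequality (5) does not involve the critical values, and it gives $\Pr(\mathcal E)\le\alpha$. Since the $t_i$ scale with the critical values, we have proved the following.

**Theorem 3.2** (GHS, Theorems 3.2 and 3.3). *Take constants $0\le\alpha'_1\le\dots\le\alpha'_n$ and either type of procedure. Let $t'_i$ be the thresholds formed from the critical values $\alpha'_{i\vee k}$, and suppose that*
$$C^{(1)}=\max_{k\le n_0\le n}\ \max_{1\le i\le d}\frac{n_0t'_i}{b_i}$$
*is positive. Under Assumptions 1 and 2, the critical values $\alpha\alpha'_{i\vee k}/C^{(1)}$ give $\gamma$-kFDP at most $\alpha$.*

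**Remark 3.3.** In the stepup case the terms with $i<k$ do not exceed the term with $i=k$, so $C^{(1)}$ is the GHS constant in both cases. GHS require their Assumption 2(a) in the stepdown case. The proof above places no condition on the $p$-values of the false nulls.

#### 3.1.2. Based on marginal and pairwise null distributions

**Assumption 3.** There is a known function $F$ with $\Pr(\widehat P_j\le u,\widehat P_l\le w)=F(u,w)$ for all $j\ne l$.

Let $k\ge2$ and $\beta\in(0,1)$. Use the critical values $\alpha_{i\vee k}$ from (1) and the notation of the proof of Theorem 3.1, with $\beta$ in place of $\alpha$ throughout. In particular, $\beta_v=v\beta/n_0$. Since $R\ge k$ on $\mathcal E$, (2) still gives $\mathcal E\subseteq A_k$.

Let $T_l$ be the least $v\in\{k,\dots,n_0\}$ with $\widehat P_l\le\beta_v$, or $\infty$ if there is none. On $A_k$ there is a $v\ge k$ such that at least $v$ indices $l$ have $T_l\le v$. Hence $\sum_{l\ne j}1/(T_l-1)\ge1$ on $A_k$, for every $j$. By (5),
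$$\Pr(A_k)\le\frac1k\sum_j\Pr(\widehat P_j\le\beta_k,\,A_k)\le\frac1k\sum_j\sum_{l\ne j}E\,\frac{I(\widehat P_j\le\beta_k)}{T_l-1}\le\beta\,C_{k,n}(\beta).$$
The last step evaluates the expectations and maximizes over $n_0$: with $F(u\mid w)=F(u,w)/w$,
$$C_{k,n}(\beta)=\max_{k\le n_0\le n}(n_0-1)\left\{\frac{F(\beta_k\mid\beta_k)}{k-1}+\sum_{v=k}^{n_0-1}\frac{F(\beta_{v+1}\mid\beta_k)-F(\beta_v\mid\beta_k)}{v}\right\}.$$
This recovers inequality (13) of GHS. As (5) also gives $\Pr(A_k)\le\beta$, we obtain the next result.

**Theorem 3.3** (corrected form of GHS, Theorem 3.4). *Let $k\ge2$ and let Assumptions 1–3 hold. With the critical values $\alpha_{i\vee k}$ from (1) at level $\beta\in(0,1)$, either procedure has $\gamma$-kFDP at most $\beta\min\{1,C_{k,n}(\beta)\}$. Any $\beta$ for which this quantity is at most $\alpha$ therefore gives control at level $\alpha$.*

**Remark 3.4.** Theorem 3.4 of GHS takes $\beta=\alpha/\min\{1,C_{k,n}(\alpha)\}$. This choice is not valid, because $C_{k,n}$ changes with the level.

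For example, let $n=n_0=3$, $k=2$, $\gamma=0.1$ and $\alpha=0.05$, with independent uniform $p$-values. Then $C_{2,3}(\alpha)=\max\{\alpha,5\alpha/3\}$, so $\beta=0.6$ and the critical values are $0.3,\,0.3,\,0.6$. For either procedure, $\mathcal E$ occurs whenever at least two $p$-values are at most $0.3$. This has probability $3(0.3)^2(0.7)+(0.3)^3=0.216>0.05$.

### 3.2. Procedures under arbitrary dependence

We now drop Assumption 2 and consider either procedure with arbitrary critical values. Let $L_j$ be the least $i\in\{1,\dots,d\}$ with $\widehat P_j\le t_i$, or $\infty$ if there is none. Put $B_j=L_j\vee k$.

On $\mathcal E$, take $i$ from Lemma 3.1 and choose a set $J$ of $v=b_i$ true nulls whose $p$-values are at most $t_i$. Then
$$|J|=v\qquad\text{and}\qquad B_j\le v\ \text{ for all }j\in J.\tag{6}$$
Suppose that nonnegative random weights $W_1,\dots,W_{n_0}$ satisfy $W_j\ge1/v$ for all $j\in J$ on $\mathcal E$. Their sum is then at least $1$ on $\mathcal E$, so
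$$\Pr(\mathcal E)\le\sum_{j=1}^{n_0}E\,W_j.\tag{7}$$
Each remaining bound comes from one choice of weights.

#### 3.2.1. Based on marginal $p$-values

Take $W_j=1/B_j$, which is allowed by (6). Since $\Pr(L_j=i)\le t_i-t_{i-1}$, (7) gives $\Pr(\mathcal E)\le U_d$, where
$$U_K=n_0\sum_{i=1}^{K}\frac{t_i-t_{i-1}}{b_i}.$$
This bound scales with the critical values, which proves the following.

**Theorem 3.4** (GHS, Theorems 3.5 and 3.6). *With $t'_i$ as in Theorem 3.2, suppose that*
$$C^{(2)}=\max_{k\le n_0\le n}\ n_0\sum_{i=1}^{d}\frac{t'_i-t'_{i-1}}{b_i}$$
*is positive. Under Assumption 1 alone, the critical values $\alpha\alpha'_{i\vee k}/C^{(2)}$ give $\gamma$-kFDP at most $\alpha$.*

**Remark 3.5.** In the stepup case the first $k$ terms of the sum add up to $t'_k/k$, which is how GHS write the constant. For $k=1$ the theorem is due to Romano and Shaikh (2006a, 2006b). The weight $1/B_j$ is a known device for proving the inequality of Hommel (1983); see Wang (2022, Section 5).

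#### 3.2.2. Based on marginal and pairwise null distributions

Under Assumption 3, write
$$F_{r,s}=F(t_r,t_s),\qquad G_{r,s}=F_{r,s}-F_{r-1,s}-F_{r,s-1}+F_{r-1,s-1},\qquad B_{jl}=B_j\vee B_l.$$
Fix $K\in\{1,\dots,d\}$. When $L_j\le K$ we keep $W_j=1/B_j$, and these cases contribute at most $U_K$ to (7). When $L_j>K$ we use one of the weights
$$W_j=\sum_{l\ne j}\frac1{B_{jl}(B_{jl}-1)}\qquad\text{or}\qquad W_j=\sum_{l=1}^{n_0}\frac1{B_jB_{jl}}.\tag{8}$$
Both are allowed. Indeed, if $j\in J$ and $L_j>K$, then $v\ge B_j\ge2$. By (6), the indices $l\in J$ supply $v-1$ terms of size at least $1/\{v(v-1)\}$ to the first sum, and $v$ terms of size at least $1/v^2$ to the second.

It remains to take expectations. For the first weight, consider the event $\{L_j>K,\ L_j\vee L_l=i\}$ with $l\neq j$. Its probability is $F_{K+1,K+1}-F_{K,K+1}$ if $i=K+1$, and at most $F_{i,i}-F_{i-1,i-1}$ if $i>K+1$. Hence
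$$\Pr(\mathcal E)\le U_K+n_0(n_0-1)\left\{\frac{F_{K+1,K+1}-F_{K,K+1}}{b_{K+1}(b_{K+1}-1)}+\sum_{i=K+2}^{d}\frac{F_{i,i}-F_{i-1,i-1}}{b_i(b_i-1)}\right\},\tag{9}$$
where the expression in braces is $0$ when $K=d$.

For the second weight, let $K\ge k$, so that $L_j=r>K$ implies $B_j=r$. Separating the term $l=j$, the other terms with $L_l\le r$, and those with $L_l=s>r$, we get
$$\Pr(\mathcal E)\le U_K+\sum_{r=K+1}^{d}\left[\frac{n_0(t_r-t_{r-1})}{r^2}+n_0(n_0-1)\left\{\frac{F_{r,r}-F_{r-1,r}}{r^2}+\sum_{s=r+1}^{d}\frac{G_{r,s}}{rs}\right\}\right].\tag{10}$$
Minimizing over $K$ and then maximizing over the unknown $n_0$ proves the last theorem.

**Theorem 3.5** (GHS, Theorems 3.7 and 3.8). *Let $0\le\alpha'_1(\beta)\le\dots\le\alpha'_n(\beta)$ be constants indexed by $\beta$, and consider either procedure with critical values $\alpha'_{i\vee k}(\beta)$. Define $C^{(3)}(\beta)$ to be either*
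$$\max_{k\le n_0\le n}\ \min_{1\le K\le d}\{\text{right side of (9)}\}$$
*or, for the stepup procedure,*
$$\max_{k\le n_0\le n}\ \min_{k\le K\le n_0}\{\text{right side of (10)}\}.$$
*Under Assumptions 1 and 3, the $\gamma$-kFDP is at most $\alpha$ whenever $C^{(3)}(\beta)\le\alpha$.*

**Remark 3.6.** For the stepup procedure, (10) is inequality (28) of GHS, with $G_{r,s}$ the probability of the rectangle in their (27). This gives their Theorem 3.8.

For the stepdown procedure, (9) differs from their (25) only in the coefficient of $-F_{K,K+1}$. Theirs is $n_0/b_{K+1}$, and ours is that number multiplied by $(n_0-1)/(b_{K+1}-1)\ge1$. So (9) never exceeds their bound, and their Theorem 3.7 follows.

The cutoff $K$ and the use of pairs are ideas of GHS, and the denominators in (8) come from their bounds. The simplification is to check the weight of each true null separately against (6).

## 4. Concluding remarks

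Seven of the eight theorems of GHS have been proved at full strength, and the eighth in a corrected form. The main theorem needs only (2)–(5).

Under positive dependence, GHS cite Simes' inequality and also carry out separate telescoping arguments for their Theorem 3.2, their Theorem 3.3 and their inequality (11). Line (4) serves all of these purposes. Under arbitrary dependence, (6) and (7) replace their summations by parts, the cancellation of boundary terms in their (22)–(24), and the iterated inequality in their (26)–(27).

The shorter proofs also yield two improvements. The rescaled stepdown procedure needs positive dependence only among the true nulls, and the pairwise stepdown bound is sharper.

## Appendix

*Proof of Lemma 3.1.* Suppose that $\mathcal E$ occurs.

For the stepup procedure, take $i=V$, so that $b_i=V$. We have $\gamma R<i$ and $R\le i+n_1$, hence $R\le\tilde m(i)$. The $V$ rejected true nulls therefore have $p$-values at most $\alpha_R\le t_i$.

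For the stepdown procedure, take $i=h(S)$. The inequality $V>\gamma(V+S)$ is equivalent to $V\ge i$. Hence $i\le d$, $b_i\le V$ and $S\le m(i)$. Since $b_i+S\le R$, the $b_i+S$ smallest $p$-values are all rejected and are at most $\alpha_{b_i+S}\le t_i$. At most $S$ of them belong to false nulls, so $N(t_i)\ge b_i$. ∎

## References

Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* **29** 1165–1188.

Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. *Electron. J. Stat.* **2** 963–992.

Delattre, S. and Roquain, E. (2015). New procedures controlling the false discovery proportion via Romano–Wolf's heuristic. *Ann. Statist.* **43** 1141–1177.

Finner, H., Dickhaus, T. and Roters, M. (2009). On the false discovery rate and an asymptotically optimal rejection curve. *Ann. Statist.* **37** 596–618.

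Guo, W., He, L. and Sarkar, S. K. (2014). Further results on controlling the false discovery proportion. *Ann. Statist.* **42** 1070–1101.

Hommel, G. (1983). Tests of the overall hypothesis for arbitrary dependence structures. *Biom. J.* **25** 423–430.

Lehmann, E. L. and Romano, J. P. (2005). Generalizations of the familywise error rate. *Ann. Statist.* **33** 1138–1154.

Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026). Combining e-values using demi-supermartingales. arXiv:2603.10329.

Newman, C. M. and Wright, A. L. (1982). Associated random variables and martingale inequalities. *Z. Wahrsch. Verw. Gebiete* **59** 361–371.

Romano, J. P. and Shaikh, A. M. (2006a). On stepdown control of the false discovery proportion. *IMS Lecture Notes Monogr. Ser.* **49** 33–50.

Romano, J. P. and Shaikh, A. M. (2006b). Stepup procedures for control of generalizations of the familywise error rate. *Ann. Statist.* **34** 1850–1873.

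Sarkar, S. K. (1998). Some probability inequalities for ordered MTP₂ random variables: A proof of the Simes conjecture. *Ann. Statist.* **26** 494–504.

Sarkar, S. K. (2008). On the Simes inequality and its generalization. *IMS Collections* **1** 231–242.

Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. *Biometrika* **73** 751–754.

Storey, J. D., Taylor, J. E. and Siegmund, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: A unified approach. *J. R. Stat. Soc. Ser. B* **66** 187–205.

Wang, R. (2022). Elementary proofs of several results on false discovery rate. arXiv:2201.09350.
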